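\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\lExt}{\mathcal Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The maximal third Chern character of semistable sheaves on smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

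\begin{abstract}
Let $X$ be a polarized smooth complex projective variety of dimension at least three. For any fixed rank and first Chern class, and for large discriminant, we find the largest third Chern character of a semistable sheaf on $X$. It is a quadratic quasi-polynomial in the second Chern character, and its leading coefficient depends only on the least degree of a divisor. Every sheaf attaining it is an elementary modification along such a divisor. The same holds for reflexive sheaves. For hypersurfaces in $\PP^4$ and first Chern class equal to the hyperplane class, we obtain a closed formula and describe extremal moduli spaces in every rank.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a polarized variety is which Chern classes are realized by its semistable sheaves. On a surface, once the rank and $c_1$ are fixed, every large enough $c_2$ occurs. The difficulty lies in finding the smallest one, as in \cite{DLP85}. In higher dimension there is a second problem, which does not go away as $c_2$ grows. The third Chern character is bounded from above in terms of the lower ones \cite{Mar81}, and one asks for the best bound. On a threefold, the case of rank one is Castelnuovo's problem on the genus of curves. For reflexive sheaves of rank two it asks for the largest possible number of singular points \cite{Har80}.

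We answer this question for large discriminant, in every rank and on every smooth projective variety. Let $X$ be a smooth connected complex projective variety of dimension $n\ge3$, and let $H$ be an ample divisor. Put
\[
v_i(E):=H^{n-i}\cdot\ch_i(E),\qquad m:=\min\{H^{n-1}\cdot S : S\subset X\text{ a prime divisor}\}.
\]
Fix an integer $r\ge1$ and a divisor $D$. Let $\Lambda$ be the set of numbers $H^{n-2}\cdot(\tfrac12D^2-Z)$, where $Z$ is a cycle of codimension two with integer coefficients. If $c_1(E)\equiv D$, then $v_2(E)\in\Lambda$. Note that $\Lambda+m\Z=\Lambda$ and that $\Lambda/m\Z$ is finite.

\begin{thm}\label{thm:main}
Let $\CC$ be the class of slope-stable, of Gieseker-semistable, or of slope-semistable sheaves of rank $r$ with $c_1\equiv D$. If $r\ge2$, we may in addition require the sheaves in $\CC$ to be reflexive. There are functions $y,z:\Lambda/m\Z\to\Q$ such that the following holds for all $d\in\Lambda$ with $d\ll0$.
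\begin{enumerate}
\item The maximum of $v_3(E)$ over all $E\in\CC$ with $v_2(E)=d$ equals
\[
P(d):=\frac{(d-y(d))^2}{2m}+z(d).
\]
\item If $E$ attains the maximum, then it has a unique subsheaf $F$ with $v_2(F)=y(d)$ such that $E/F$ is a torsion-free sheaf of rank one on a prime divisor of degree $m$.
\item Assume that $X$ is a threefold of Picard rank one, and that reflexivity is not required. Then $\CC$ contains a sheaf with $v_2=d$ and $v_3=e$ if and only if $P(d)-e\in\Z_{\ge0}$.
\end{enumerate}
\end{thm}

The functions $y$ and $z$ are given in Definition \ref{def:pairs}. They are the same for slope-stable and for Gieseker-semistable sheaves. On a threefold with $D$ proportional to $H$, the theorem shows that the largest $c_3$ is $(c_2\cdot H)^2/m+O(c_2\cdot H)$, whatever the rank. We also prove an inequality with this leading term that holds for every discriminant.

\begin{thm}\label{thm:uniform}
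There is a constant $C=C(X,H)$ such that every slope-semistable sheaf $E$ of slope $\mu$ satisfies
\[
v_3^{\mu}(E)\le\frac{N^2}{2m}+v_0(E)(3N+2C)\sqrt N,\qquad\text{where } N:=\frac{\Delta(E)}{2v_0(E)}.
\]
For every $r\ge n$ and every $D$ there are slope-stable vector bundles of rank $r$ with $c_1\equiv D$, with $N$ arbitrarily large, and with $v_3^\mu=N^2/(2m)+O(N)$.
\end{thm}

Here is a situation in which $y$ and $z$ can be computed.

\begin{thm}\label{thm:hyp}
Let $X\subset\PP^4$ be a smooth hypersurface of degree $h\ge2$ with hyperplane class $H$. Fix $r\ge1$. Let $d\in\tfrac h2+\Z$ with $d\ll0$, and write $d=-\tfrac h2-kh-f$ with integers $k$ and $0\le f<h$.
\begin{enumerate}
\item Every slope-semistable sheaf $E$ of rank $r$ with $c_1(E)=H$ and $v_2(E)=d$ satisfies
\[
\ch_3(E)\le\frac{d^2}{2h}+\frac h{24}-\frac{f(h-f)(h-1)}{2h}.
\]
\item The bound is attained if $f=0$ or if $X$ contains a plane curve of degree $f$. For $h\le5$ it is attained for every $f$.
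\item If $f=0$, then the moduli space of sheaves attaining the bound is a $\mathrm{Gr}(r,p)$-bundle over $\PP^4$, where $p=\binom{k+4}3-\binom{k+4-h}3$.
\end{enumerate}
\end{thm}

In rank at least two, the sharp bounds that we know of in the literature concern individual varieties and small ranks. On $\PP^3$ they are due to Hartshorne \cite{Har80} for reflexive sheaves of rank two, and to Ein, Hartshorne and Vogelaar \cite{EHV82} in rank three. Torsion-free sheaves of rank two were treated by Okonek and Spindler \cite{OS85} and by Schmidt \cite{Sch20}, who then reached rank four \cite{Sch23}. Vassiliev and Tikhomirov \cite{VT24} handled rank two on the quadric. Bounds that are not claimed to be sharp appear in \cite{Sun19} for any rank on $\PP^3$, and in \cite{Ver05,GK19} for reflexive sheaves on other threefolds.

More is known in rank one. The quintic was treated by Liu and Ruan \cite{LR22}. Liu \cite{Liu24} found the optimal quadratic term for general threefolds, and the linear term was improved in \cite{DRS26}. Li, Liu, Perry and Zhao \cite{LLPZ26} proved the Castelnuovo bound up to a constant in Picard rank one. Theorem \ref{thm:main} has no hypothesis on the rank, the dimension or the Picard group, and it has no error term.

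Two limitations should be stated. We do not give an effective value for the threshold $d\ll0$. Moreover, computing $y$ requires knowing the least discriminant in a neighboring class of sheaves. In general we reduce the problem for $\ch_3$ to finitely many such numbers, and we do not give a closed formula for them.

\subsection{Ingredients}

We work with tilt stability \cite{BMT14,BMS16} and with the generalized Bogomolov--Gieseker inequality of \cite{LLPZ26}, which holds on every $X$ at the price of an error term. On $\PP^3$ there is no error term, and the arguments of \cite{MS20,Sch20,Sch23} go through the possible walls by induction on the discriminant.

We use a single Harder--Narasimhan filtration, taken at a point whose distance from the slope of $E$ has order $\sqrt{|d|}$. Its factors of moderate slope contribute only $O(|d|^{3/2})$ to $v_3(E)$. All other factors turn out to be torsion sheaves. If $v_3(E)$ is close to $d^2/(2m)$, this produces a quotient of $E$ on a divisor of degree $m$. Applying the same estimate to the kernel shows that the kernel has bounded discriminant. For the converse we use general elementary modifications, an idea that goes back to Maruyama \cite{Mar78}.

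\subsection*{Notation}

\begin{center}
\begin{tabular}{rl}
$h$ & the degree $H^n$, so that $v_0(E)=h\rk(E)$\\
$E(k)$ & the twist $E\otimes\OO_X(kH)$\\
$v_i^\beta(E)$ & the number $H^{n-i}\cdot(e^{-\beta H}\ch(E))_i$ for $\beta\in\R$\\
$\mu(E)$ & the slope $v_1(E)/v_0(E)$\\
$\Delta(E)$ & the discriminant $v_1^2-2v_0v_2=(v_1^\beta)^2-2v_0v_2^\beta$\\
$\HH^i(E)$ & the cohomology sheaves of a complex $E$\\
$\equiv$ & numerical equivalence, when applied to divisors
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Stability of sheaves}

We follow \cite{HL10}. Semistable sheaves of positive rank are torsion-free. Slope stability implies Gieseker semistability, which implies slope semistability. A slope-semistable sheaf $G$ satisfies Bogomolov's inequality
\[
H^{n-2}\cdot\big(\ch_1(G)^2-2\rk(G)\ch_2(G)\big)\ge0.
\]
By the Hodge index theorem this gives $\Delta(G)\ge0$.

\begin{lem}\label{lem:ch2}
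Let $\mu_0\in\R$, and let $F$ be a torsion-free sheaf with $\mu_{\max}(F)\le\mu_0$. Put $s=-v_1^{\mu_0}(F)$. Then $v_2^{\mu_0}(F)\le s^2/(2h)$.
\end{lem}

\begin{proof}
Let $F_i$ be the Harder--Narasimhan factors of $F$. The numbers $s_i=-v_1^{\mu_0}(F_i)$ are non-negative and add up to $s$. From $\Delta(F_i)\ge0$ we get $v_2^{\mu_0}(F_i)\le s_i^2/(2h)$.
\end{proof}

A pure sheaf $T$ of dimension $n-1$ is called \emph{semistable} if no non-zero subsheaf has a larger ratio $v_2/v_1$. We set
\[
\varepsilon(T):=v_3(T)-\frac{v_2(T)^2}{2v_1(T)}.
\]
This number does not change if all $v_i$ are replaced by $v_i^\beta$. In particular, $\varepsilon(T(k))=\varepsilon(T)$.

We always have $v_1(T)\ge m$, and we call $T$ \emph{minimal} if $v_1(T)=m$. The minimal sheaves are exactly the torsion-free sheaves of rank one on prime divisors of degree $m$. They are semistable.

\subsection{Tilt stability}

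For $\beta\in\R$, the abelian category $\Coh^\beta(X)$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that $\HH^{-1}(E)$ is torsion-free with $\mu_{\max}\le\beta$, and every quotient of $\HH^0(E)$ of positive rank has slope greater than $\beta$. The function $v_1^\beta$ is non-negative on this category. For $\alpha>0$ put
\[
\nu_{\alpha,\beta}:=\frac{v_2^\beta-\frac{\alpha^2}2v_0}{v_1^\beta},
\]
with value $+\infty$ if the denominator vanishes. An object $E$ is \emph{$\nu_{\alpha,\beta}$-semistable} if $\nu_{\alpha,\beta}(G)\le\nu_{\alpha,\beta}(E/G)$ for all subobjects $0\ne G\ne E$.

A subobject $G$ of a sheaf $E$ in $\Coh^\beta(X)$ is again a sheaf, and there is an exact sequence of sheaves
\begin{equation}\label{eq:les}
0\to\HH^{-1}(E/G)\to G\to E\to\HH^0(E/G)\to0.
\end{equation}

\begin{thm}[{\cite{BMT14}, \cite[Appendix B]{BMS16}}]\label{thm:tilt}
Objects of $\Coh^\beta(X)$ have Harder--Narasimhan filtrations with respect to $\nu_{\alpha,\beta}$. Every $\nu_{\alpha,\beta}$-semistable object satisfies $\Delta\ge0$.
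\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{LLPZ26}}]\label{thm:LLPZ}
There is a constant $C=C(X,H)>0$ such that, for all $\alpha>0$ and $\beta\in\R$, every $\nu_{\alpha,\beta}$-semistable object satisfies
\[
\alpha^2\Delta+4(v_2^\beta)^2-6v_1^\beta\big(v_3^\beta-C\sqrt\Delta\big)\ge0.
\]
\end{thm}

From now on $C$ denotes this constant.

\subsection{Two bounds for the third Chern character}

For an object with $w:=v_1^\beta>0$ and tilt slope $\nu$ we have $v_2^\beta=\nu w+\frac{\alpha^2}2v_0$. Hence
\begin{equation}\label{eq:disc}
\Delta=w^2-2\nu v_0w-\alpha^2v_0^2.
\end{equation}

\begin{lem}\label{lem:moderate}
If $G$ is $\nu_{\alpha,\beta}$-semistable and $|\nu_{\alpha,\beta}(G)|\le\alpha$, then $v_3^\beta(G)\le(2\alpha^2+2C)\,v_1^\beta(G)$.
\end{lem}

\begin{proof}
By \eqref{eq:disc} we have $0\le\Delta\le2w^2-(\alpha|v_0|-w)^2$. Therefore $\sqrt\Delta\le2w$ and $\alpha|v_0|\le3w$. It follows that
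\[
\alpha^2\Delta+4(v_2^\beta)^2=(\alpha^2+4\nu^2)w^2+2\alpha^2\nu v_0w\le11\alpha^2w^2.
\]
Now apply Theorem \ref{thm:LLPZ}.
\end{proof}

The next lemma is a coarse version of the bound for objects of rank zero on $\PP^3$ in \cite{MS20,Sch20}, and it is proved in a similar way.

\begin{lem}\label{lem:rankzero}
A semistable pure sheaf $T$ of dimension $n-1$ satisfies $\varepsilon(T)\le\frac16v_1(T)^3+Cv_1(T)$.
\end{lem}

\begin{proof}
Take $\alpha=v_1(T)$ and $\beta=v_2(T)/v_1(T)$. Then $\nu_{\alpha,\beta}(T)=0$ and $v_3^\beta(T)=\varepsilon(T)$. By Theorem \ref{thm:LLPZ} it is enough to show that $T$ is $\nu_{\alpha,\beta}$-semistable.

If it is not, then its first Harder--Narasimhan factor $G$ has positive tilt slope. If $\rk G=0$, then \eqref{eq:les} shows that $G$ is a subsheaf of $T$. This contradicts the purity and semistability of $T$. If $\rk G>0$, then $v_1^\beta(G)>0$, and \eqref{eq:disc} with $\Delta(G)\ge0$ gives $v_1^\beta(G)>\alpha v_0(G)\ge v_1^\beta(T)$. This is impossible for a subobject.
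\end{proof}

\section{Determining the extremal sheaves}

Fix a class $\CC$ as in Theorem \ref{thm:main}. Let $\mu_0=(H^{n-1}\cdot D)/(rh)$ be the slope of its members, and abbreviate $u_i:=v_i^{\mu_0}$.

\begin{defn}\label{def:pairs}
An \emph{admissible pair} $(F,T)$ consists of a torsion-free sheaf $F$ of rank $r$ and a minimal sheaf $T$ with the following properties.
\begin{enumerate}
\item We have $c_1(F)+c_1(T)\equiv D$.
\item Every subsheaf $G\subset F$ with $0<\rk G<r$ satisfies $\mu(G)<\mu_0$. If $\CC$ is defined by slope semistability, we only ask for $\mu(G)\le\mu_0$.
\item If $\CC$ requires reflexivity, then $F$ is reflexive, and the stalk of $T$ at every point of codimension two in $X$ is generated by $r$ elements.
\end{enumerate}
The pair has \emph{type $d$} if $v_2(F)+v_2(T)\in d+m\Z$. We define
\begin{align*}
y(d)&:=\max\{v_2(F):(F,T)\text{ admissible of type }d\},\\
z(d)&:=\max\{v_3(F)+\varepsilon(T):(F,T)\text{ admissible of type }d,\ v_2(F)=y(d)\}.
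\end{align*}
A pair attaining both maxima is called \emph{optimal}.
\end{defn}

The following is the precise form of the first two parts of Theorem \ref{thm:main}.

\begin{thm}\label{thm:precise}
Optimal pairs exist for every $d\in\Lambda$. For $d\ll0$ the following holds.
\begin{enumerate}
\item There is an $E\in\CC$ with $v_2(E)=d$ and $v_3(E)=P(d)$.
\item Every $E\in\CC$ with $v_2(E)=d$ satisfies $v_3(E)\le P(d)$. If equality holds, then there is an exact sequence
\[
0\to F\to E\to T\to0
\]
with $(F,T)$ optimal. Moreover, $F$ is the only subsheaf of $E$ with $v_2(F)=y(d)$ and minimal quotient.
\end{enumerate}
\end{thm}

\begin{cor}
Part (3) of Theorem \ref{thm:main} holds.
\end{cor}

\begin{proof}
By Riemann--Roch, $\chi(E)-v_3(E)$ depends only on $r$, $D$ and $d$. So $P(d)-e$ must be a non-negative integer. Conversely, passing to the kernel of a surjection $E\to\OO_x$ lowers $v_3$ by one and preserves slope (semi)stability. For Gieseker semistability we start from a slope-stable sheaf, which is possible because $P$ is the same for the two classes.
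\end{proof}

We turn to the proof of Theorem \ref{thm:precise}. The main step is the next proposition. It is stated for possibly unstable sheaves because it will also be applied to $F$.

\begin{prop}\label{prop:structure}
Let $E\ne0$ be torsion-free with $\mu_{\max}(E)\le\mu_0$. Put $s=-u_1(E)$ and $N=\max\{0,-u_2(E)\}$. Choose $R>0$ with $R\ge\sqrt N+2s$, and set
\[
N'=N+Rs,\qquad\Theta=v_0(E)\,R\,(3R^2+2C).
\]
Then either $u_3(E)\le\Theta$, or $E$ has a quotient sheaf $T$, pure of dimension $n-1$, such that $\lambda:=-u_2(T)/v_1(T)-R$ satisfies
\[
0<\lambda\,v_1(T)\le N',\qquad u_3(E)\le\tfrac12\lambda N'+\Theta.
\]
In both cases $u_3(E)\le N'^2/(2m)+\Theta$.
\end{prop}

\begin{proof}
Take $\alpha=R$ and $\beta=\mu_0-R$. Then $v_1^\beta=u_1+Rv_0$, and the numerator of $\nu_{\alpha,\beta}$ is $u_2+Ru_1$. Subsheaves of $E$ have $u_1\le0$. Hence
\begin{equation}\label{eq:quot}
v_1^\beta(Q)\ge R-s>0\quad\text{for every quotient sheaf $Q$ of $E$ of positive rank.}
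\end{equation}
In particular, $E\in\Coh^\beta(X)$. Let $0=E_0\subset\dots\subset E_l=E$ be its Harder--Narasimhan filtration. Denote the factors by $G_i$ and their tilt slopes by $\nu_1>\dots>\nu_l$, and put $w_i=v_1^\beta(G_i)$.

\emph{Step 1. All $\nu_i$ are at most $0$.} By \eqref{eq:les}, the sheaf $G_1$ is an extension of a subsheaf of $E$ by a torsion-free sheaf with $\mu_{\max}\le\beta$. So it is torsion-free with $u_1(G_1)\le0$, and $0<w_1\le Rv_0(G_1)$. Now \eqref{eq:disc} and $\Delta(G_1)\ge0$ give $\nu_1\le0$. Thus all $w_i$ are positive, and
\begin{equation}\label{eq:budget}
\sum_i|\nu_i|w_i=-u_2(E)+Rs\le N',\qquad\sum_iw_i\le Rv_0(E).
\end{equation}

\emph{Step 2. If $\nu_i<-R$, then $G_i$ is a torsion sheaf and $w_i<R$.} We use descending induction on $i$, so assume that the $G_j$ with $j>i$ are torsion sheaves. Put $Q=E/E_{i-1}$. By \eqref{eq:budget},
\[
w_i\le v_1^\beta(Q)<N'/R\le\sqrt N+s\le R-s.
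\]
The sheaf $\HH^0(Q)$ is a quotient of $E$, and $v_1^\beta(\HH^0(Q))\le v_1^\beta(Q)$. By \eqref{eq:quot} it is torsion. Therefore
\[
v_0(G_i)=v_0(Q)=-v_0(\HH^{-1}(Q))\le0.
\]
If this number were negative, then \eqref{eq:disc} would give $\Delta(G_i)<w_i^2-R^2<0$. So the torsion-free sheaf $\HH^{-1}(Q)$ vanishes. Hence $Q$ is a torsion sheaf, and its subobject $G_i$ is a sheaf of rank zero.

\emph{Step 3. The estimate.} Let $\nu_i<-R$. Subsheaves of the torsion sheaf $G_i$ are subobjects in $\Coh^\beta(X)$. So $G_i$ is pure of dimension $n-1$ and semistable. Lemma \ref{lem:rankzero} and $w_i<R$ give
\[
v_3^\beta(G_i)=\tfrac12\nu_i^2w_i+\varepsilon(G_i)\le\tfrac12\nu_i^2w_i+(2R^2+2C)w_i.
\]
Lemma \ref{lem:moderate} applies to all the other factors. Summing and using \eqref{eq:budget}, we get
\[
v_3^\beta(E)\le\tfrac12\sum_{\nu_i<-R}\nu_i^2w_i+(2R^2+2C)Rv_0(E).
\]
On the other hand, $N+Rs\le R^2$ implies
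\[
v_3^\beta(E)=u_3(E)+Ru_2(E)-\tfrac12R^2s+\tfrac16R^3v_0(E)\ge u_3(E)-R^3.
\]
If $\nu_l\ge-R$, we conclude that $u_3(E)\le\Theta$. Otherwise, take $T=G_l$. Then $\lambda=|\nu_l|$, and \eqref{eq:budget} gives both $\lambda v_1(T)\le N'$ and $\sum\nu_i^2w_i\le\lambda N'$. The last assertion follows from $v_1(T)\ge m$.
\end{proof}

\begin{lem}\label{lem:near}
For every $A>0$ there is a $B>0$ with the following property. Let $E\in\CC$ with $v_2(E)=d\le-B$ and $v_3(E)\ge d^2/(2m)-A|d|$. Then there is an exact sequence $0\to F\to E\to T\to0$ such that $(F,T)$ is admissible and $v_2(F)\ge-B$.
\end{lem}

\begin{proof}
All implied constants depend only on $X$, $H$, $r$, $D$ and $A$. We have $u_1(E)=0$ and $N=-u_2(E)=|d|+O(1)$. The hypothesis gives
\begin{equation}\label{eq:hyp}
u_3(E)\ge\frac{N^2}{2m}-O(N).
\end{equation}
Apply Proposition \ref{prop:structure} with $R=\sqrt N$. Then $N'=N$ and $\Theta=O(N^{3/2})$. For large $N$ the second alternative must hold, and
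\[
\frac Nm-O(\sqrt N)\le\lambda\le\frac N{v_1(T)}.
\]
Since $v_1(T)$ is an integer and at least $m$, this forces $v_1(T)=m$ for large $N$. It also gives $u_2(T)=-N+O(\sqrt N)$.

The kernel $F$ of $E\to T$ therefore has $u_1(F)=-m$ and $u_2(F)=O(\sqrt N)$. Proposition \ref{prop:structure}, applied to $F$, yields $u_3(F)\le O(N)$. Together with Lemma \ref{lem:rankzero} this gives
\[
u_3(E)=u_3(F)+\frac{(N+u_2(F))^2}{2m}+\varepsilon(T)\le\frac{N^2}{2m}+\frac Nm\,u_2(F)+O(N).
\]
Comparing with \eqref{eq:hyp}, we find $u_2(F)\ge-O(1)$. Hence $v_2(F)\ge-O(1)$.

It remains to check admissibility. Condition (1) is clear. Suppose that $E$ is reflexive. Then $F^{\vee\vee}/F$ is a subsheaf of $T$ of codimension at least two, so it vanishes. Moreover, $E$ is free of rank $r$ at points of codimension two. This proves (3).

Condition (2) is immediate unless $\CC$ is defined by Gieseker semistability. In that case, suppose that it fails. Then $F$ has a saturated subsheaf $G$ of slope $\mu_0$ with $0<\rk G<r$. The sheaf $G$ is slope-semistable, and $\mu_{\max}(F/G)\le\mu_0$. Lemma \ref{lem:ch2} for $F/G$ gives $u_2(G)\ge-O(1)$. The class $\gamma=c_1(G)-\rk(G)\mu_0H$ satisfies $H^{n-1}\cdot\gamma=0$, and Bogomolov's inequality gives $H^{n-2}\cdot\gamma^2\ge2\rk(G)u_2(G)\ge-O(1)$. By the Hodge index theorem, $H^{n-2}\cdot K_X\cdot\gamma=O(1)$. So
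\[
q(G):=\frac{H^{n-2}\cdot\big(\ch_2(G)-\tfrac12K_X\cdot c_1(G)\big)}{\rk G}
\]
is bounded from below. Since $G$ and $E$ have the same slope, Gieseker semistability requires $q(G)\le q(E)=d/r+O(1)$. This is a contradiction for $d\ll0$.
\end{proof}

Next we construct stable sheaves out of pairs.

\begin{lem}\label{lem:extension}
Let $F$ be torsion-free of rank $r$, and let $T$ be a torsion-free sheaf of rank one on a prime divisor $S$ of any degree. Put $\bar\mu=(v_1(F)+v_1(T))/v_0(F)$. For $k\gg0$, a general extension
\[
0\to F\to E\to T(-k)\to0
\]
has the following properties.
\begin{enumerate}
\item The sheaf $E$ is torsion-free. Every saturated $G\subset E$ with $0<\rk G<r$ and $\mu(G)\ge\bar\mu$ is contained in $F$.
\item Assume that $r\ge2$, that $F$ is reflexive, and that $T$ is generated by $r$ elements at each point of codimension two. Then $E$ is locally free at all points of codimension two.
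\item If $r\ge n$, the sheaf $F$ is locally free, and $T$ is invertible on $S$, then $E$ is locally free.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta$ be the generic point of $S$, and consider the $\OO_S$-module $\EE=\lExt^1(T,F)$. Since $\mathcal Hom(T,F)=0$, the space of extensions is $V_k=H^0(\EE(k))$. Fix $k_0$ such that $\EE(k)$ is globally generated for all $k\ge k_0$. We will use the following observation.
\begin{itemize}
\item[$(*)$] An extension of $T(-k)$ by a torsion-free sheaf is torsion-free if its class is non-zero at $\eta$.
\end{itemize}
Indeed, a non-zero torsion subsheaf would inject into $T(-k)$. It would be isomorphic to $T(-k)$ at $\eta$, and so it would split the extension there.

(1) By Grothendieck's lemma \cite[Lemma 1.7.9]{HL10}, the non-zero torsion-free quotients $F/G'$ of slope at most $\bar\mu$ are parametrized by a scheme $Z$ of finite type. This scheme does not depend on $k$, and it includes the case $G'=0$. Write $E_\xi$ for the extension with class $\xi\in V_k$. The sheaves $E_\xi/G'$ form a flat family over $Z\times V_k$. By \cite[Proposition 2.3.1]{HL10}, the locus $I$ where they have torsion is closed.

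Fix $G'$. The map $\EE\to\lExt^1(T,F/G')$ is surjective at $\eta$, and its target is non-zero there. So some $\sigma\in V_{k_0}$ has non-zero image at $\eta$. By $(*)$, the fiber of $I$ over $G'$ lies in the linear space of classes whose image vanishes at $\eta$. This space meets $\sigma\cdot H^0(\OO_S(k-k_0))$ only in zero. Hence
\[
\dim I\le\dim Z+\dim V_k-h^0(\OO_S(k-k_0))<\dim V_k
\]
for $k\gg0$. For general $\xi$, all the sheaves $E/G'$ are therefore torsion-free. In particular, so is $E$.

Now let $G$ be as in the statement, and put $G'=G\cap F$. Then $F/G'$ is a subsheaf of full rank of $E/G$, so it is torsion-free of slope at most $\bar\mu$. The torsion subsheaf $G/G'$ of $E/G'$ must vanish, which means $G\subset F$.

(2) and (3) Put $T^D=\lExt^1(T,\OO_X)$. Let $x\in S$ be a point at which $F$ is free and $T$ has projective dimension one. At $x$ we have $\EE=F\otimes T^D$, and $\lExt^1(E,\OO_X)$ is the cokernel of $\xi:F^\vee\to T^D(k)$. So $E$ is free at $x$ if and only if this map is surjective at $x$.

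Let $U\subset S$ be the dense open subset on which $F$ is locally free and $T$ is invertible. On $U$ the sheaf $\EE(k)$ is a vector bundle of rank $r$ generated by $V_k$. The zero locus of a general $\xi$ in $U$ is thus empty or of codimension $r$. This proves (3), and it proves (2) at the points of $U$.

Only finitely many points $x\in S\setminus U$ have codimension two in $X$. At such a point $F$ is free and $T$ has depth one. So $T_x$ is the cokernel of an injective square matrix of size at most $r$. The transposed matrix presents $T^D_x$, which is therefore generated by $r$ elements. Surjectivity at $x$ is then a non-empty open condition on the fiber of $\EE(k)$ at $x$. Since $V_k$ spans this fiber, a general $\xi$ satisfies it.
\end{proof}

\begin{lem}\label{lem:pairs}
Optimal pairs of type $d$ exist for every $d\in\Lambda$. Moreover, for each $B$ the quantity $v_3(F)+\varepsilon(T)$ is bounded from above on the admissible pairs with $v_2(F)\ge-B$.
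\end{lem}

\begin{proof}
An admissible pair has $\mu_{\max}(F)\le\mu_0$ and $u_1(F)=-m$. So Lemma \ref{lem:ch2} bounds $v_2(F)$ from above, and the second assertion follows from Proposition \ref{prop:structure} and Lemma \ref{lem:rankzero}. All the numbers involved lie in $\frac1{24m}\Z$. It is therefore enough to find one admissible pair of each type.

Choose distinct subvarieties $W_1,\dots,W_t$ of codimension two whose degrees generate the group of degrees of all cycles of codimension two. For $a\gg0$, let $S'\in|D+raH|$ be general among the members containing all $W_j$. By Bertini's theorem, $S'$ is smooth away from the $W_j$ and at their generic points. So it is normal and connected, and hence integral.

Apply Lemma \ref{lem:extension} to $\OO_X(-a)^{\oplus r}$ and $\OO_{S'}(\sum n_jW_j)$, with $n_j\in\Z$ and $k$ divisible by $m$. We get a slope-stable sheaf $E$ of rank $r$ with $c_1(E)\equiv D$. Modulo $m$, the number $v_2(E)$ equals $\sum n_jH^{n-2}\cdot W_j$ plus a constant. So it can be placed in any class of $\Lambda/m\Z$. If $r\ge2$, we replace $E$ by $E^{\vee\vee}$, which does not change $v_2$.

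Finally, let $S$ be a prime divisor of degree $m$. Choose a one-dimensional quotient of $E\otimes\C(S)$, and let $T$ be the image of $E$ in it. Then $T$ is minimal, and it forms an admissible pair with the kernel of $E\to T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Since $\Lambda/m\Z$ is finite, we may fix the class of $d$ and write $y=y(d)$. For any exact sequence $0\to F\to E\to T\to0$ with $T$ minimal and $v_2(E)=d$ we have
\begin{equation}\label{eq:v3}
v_3(E)=\frac{(v_2(F)-d)^2}{2m}+v_3(F)+\varepsilon(T).
\end{equation}

(2) Let $E\in\CC$ with $v_2(E)=d\ll0$ and $v_3(E)\ge P(d)$. Since $P(d)=d^2/(2m)+O(|d|)$, Lemma \ref{lem:near} gives such a sequence with $(F,T)$ admissible of type $d$ and $d\le-B\le v_2(F)\le y$. Here $B$ does not depend on $d$. If $v_2(F)\ne y$, then $v_2(F)\le y-\frac12$. In that case \eqref{eq:v3} and Lemma \ref{lem:pairs} give
\[
v_3(E)\le\frac{(y-d)^2}{2m}-\frac{y-d}{2m}+O(1)<P(d),
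\]
a contradiction. So $v_2(F)=y$. By \eqref{eq:v3} and the definition of $z$, we get $v_3(E)=P(d)$, and the pair is optimal.

Let $F'\subset E$ be another subsheaf with $v_2(F')=y$ and minimal quotient $T'$. Suppose that $F\to T'$ is non-zero. Its image has $v_1=m$ and $v_2\le d-y$. So its kernel $K$ has $u_1(K)=-2m$ and $v_2(K)\ge2y-d$. For $d\ll0$ this contradicts Lemma \ref{lem:ch2}. Thus $F\subset F'$, and by symmetry $F=F'$.

(1) Fix an optimal pair $(F,T)$. Define $k$ by $v_2(F)+v_2(T)-km=d$, so that $k\gg0$. By Lemma \ref{lem:extension}, a general extension $E$ of $T(-k)$ by $F$ is slope-semistable. It is slope-stable when condition (2) of Definition \ref{def:pairs} is strict. By \eqref{eq:v3} we have $v_3(E)=P(d)$.

If reflexivity is required, then $E^{\vee\vee}/E$ has codimension at least three. So $E^{\vee\vee}\in\CC$ has $v_2=d$ and $v_3\ge P(d)$, and equality holds by (2).
\end{proof}

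\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The inequality is Proposition \ref{prop:structure} with $\mu_0=\mu$, $s=0$ and $R=\sqrt N$. If $N=0$, let $R$ tend to $0$ instead.

For the examples, let $S$ be a prime divisor of degree $m$, and let $S'\in|D-S+raH|$ be smooth with $a\gg0$. Lemma \ref{lem:extension}, applied to $\OO_X(-a)^{\oplus r}$ and $\OO_{S'}$, gives a slope-stable vector bundle $F$ with $c_1(F)\equiv D-S$. Applied to $F$ and $\OO_S$, it gives a slope-stable vector bundle with $c_1\equiv D$ for each $k\gg0$. These bundles have the stated third Chern character by \eqref{eq:v3}.
\end{proof}

\section{Bounds and moduli spaces on hypersurfaces}

In this section we prove Theorem \ref{thm:hyp}. Thus $X\subset\PP^4$ is smooth of degree $h\ge2$, and $D=H$. By the Lefschetz theorem, $X$ is simply connected and $\mathrm{Pic}(X)=\Z H$. So $m=h$, and the prime divisors of degree $m$ are exactly the hyperplane sections. The three stability notions agree for $c_1=H$.

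\subsection{Minimal sheaves}

The proof of the next lemma uses the connectedness argument for the numerical character of Gruson and Peskine \cite{GP78}. A bound of the same shape for objects of rank zero on $\PP^3$ is in \cite{MS20}.

\begin{lem}\label{lem:minimal}
Let $T$ be a minimal sheaf on a hyperplane section $S$, with $v_2(T)=-\frac h2-f$ and $0\le f<h$. Then
\[
\varepsilon(T)\le\frac h{24}-\frac{f(h-f)(h-1)}{2h}.
\]
For $f=0$, equality holds if and only if $T\cong\OO_S$. For $f>0$, it holds for the ideal sheaf in $S$ of a plane curve of degree $f$.
\end{lem}

\begin{proof}
By Riemann--Roch, the minimum of the polynomial $\chi(T(t))$ over $t\in\R$ is $\varepsilon(T)$ plus a constant depending only on $X$. Likewise, its linear coefficient is $v_2(T)$ plus a constant. We have $v_2(\OO_S)=-h/2$ and $\varepsilon(\OO_S)=h/24$.

Let $\Gamma$ be a general plane section of $S\subset\PP^3$. It is integral, and $T|_\Gamma$ is torsion-free of rank one. Let $\pi:\Gamma\to\PP^1$ be the projection from a point of the plane outside $\Gamma$, and write
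\[
\pi_*(T|_\Gamma)=\bigoplus_{i=1}^h\OO(-a_i),\qquad a_1\le\dots\le a_h.
\]
Multiplication by the third coordinate of the plane maps this bundle to its twist by $\OO(1)$. If $a_{i+1}\ge a_i+2$, this map preserves the first $i$ summands. They would then form an $\OO_\Gamma$-submodule of rank $i<h$ over $\PP^1$, which is impossible. So the integers $b_i=a_i-i+1$ are non-increasing.

For $t\gg0$ the restriction sequences give
\begin{equation}\label{eq:hilb}
\chi(T(t))=h^0(T(t))\le\sum_{j\le t}h^0(T|_\Gamma(j))=\sum_{i=1}^h\binom{t-a_i+2}2.
\end{equation}
Both sides have first difference $\chi(T|_\Gamma(t))$, so they differ by a constant. For $\OO_S$ we have $a_i=i-1$, and equality holds. Comparing linear coefficients gives $\sum b_i=f$. Let $\bar a$ be the mean of the $a_i$. Comparing minima gives
\[
\varepsilon(T)-\frac h{24}\le\frac12\sum_i(a_i-\bar a)^2-\frac12\sum_i\Big(i-\frac{h+1}2\Big)^2.
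\]

Put $a_i^*=i$ for $i\le f$ and $a_i^*=i-1$ for $i>f$. This sequence is non-decreasing, and its mean is also $\bar a$. The partial sums $B_j=b_1+\dots+b_j$ satisfy $B_j\ge\min\{j,f\}$. Indeed, $B_j\ge j$ if $b_j\ge1$, and $B_j\ge f$ if $b_j\le0$. Summation by parts yields
\begin{equation}\label{eq:abel}
\sum_i\big((a_i^*)^2-a_i^2\big)=\sum_{j=1}^{h-1}\big(B_j-\min\{j,f\}\big)\big(a^*_{j+1}-a^*_j+a_{j+1}-a_j\big)\ge0.
\end{equation}
The bound now follows from
\[
\sum_i(a_i^*-\bar a)^2-\sum_i\Big(i-\frac{h+1}2\Big)^2=-f(h-f)+f-\frac{f^2}h=-\frac{f(h-f)(h-1)}h.
\]

Suppose that $f=0$ and that equality holds. Then \eqref{eq:abel} forces $a_i=i-1$. Equality in \eqref{eq:hilb} shows that the non-zero sections of $T|_\Gamma$ lift to $T$. This gives an injection $\OO_S\to T$ of sheaves with the same Hilbert polynomial, hence an isomorphism.

Finally, a plane curve of degree $f$ has Hilbert polynomial $\sum_{i=1}^f(t-i+2)$. Its ideal sheaf in $S$ therefore has Hilbert polynomial $\sum_i\binom{t-a_i^*+2}2$, and it attains the bound.
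\end{proof}

\subsection{The bound}

\begin{proof}[Proof of parts (1) and (2) of Theorem \ref{thm:hyp}]
Let $(F,T)$ be admissible. Then $c_1(F)=0$. A subsheaf of rank less than $r$ and slope at most $1/r$ has slope at most $0$. So $F$ is slope-semistable, and $v_2(F)\le0$.

Suppose that $v_2(F)=0$. Then also $v_2(F^{\vee\vee})=0$, so $F^{\vee\vee}/F$ has finite length. By \cite[Theorem 2]{Sim92}, a slope-semistable reflexive sheaf with $v_1=v_2=0$ is an iterated extension of stable vector bundles with vanishing Chern classes. These bundles are flat by \cite{UY86}. As $X$ is simply connected, we get $F^{\vee\vee}\cong\OO_X^{\oplus r}$. Thus $v_3(F)\le0$, with equality only for $F\cong\OO_X^{\oplus r}$.

It follows that $y(d)\le0$. If $y(d)<0$, then $P(d)$ is below the stated bound for $d\ll0$. If $y(d)=0$, then Lemma \ref{lem:minimal} bounds $z(d)$ as required. So (1) follows from Theorem \ref{thm:precise}.

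For (2), take $F=\OO_X^{\oplus r}$. If $f=0$, take $T=\OO_S$. Otherwise, let $T$ be the ideal sheaf of the plane curve in a hyperplane section containing it. This pair is optimal and gives equality. For $h\le5$, it is classical that $X$ contains a line and a possibly singular conic; for quintics see \cite{Kat86}. Together with their residual curves in plane sections, these provide all degrees $0<f<h$.
\end{proof}

\subsection{The moduli space}

We follow the method used on $\PP^3$ in \cite[Section 4]{Sch20}, which is to construct a bijective morphism and then to bound the tangent spaces.

\begin{proof}[Proof of part (3) of Theorem \ref{thm:hyp}]
Let $M$ be the moduli space. By Theorem \ref{thm:precise} and the equality cases above, every $E\in M$ is an extension
\begin{equation}\label{eq:ext}
0\to\OO_X^{\oplus r}\to E\to\OO_S(-k)\to0
\end{equation}
with $S\in|H|\cong\PP^4$. Such an extension is given by $r$ elements of $\Ext^1(\OO_S(-k),\OO_X)=H^0(\OO_S(k+1))$, a space of dimension $p$.

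We claim that $E$ is stable exactly when these elements are linearly independent. If they are dependent, then $\OO_X$ is a direct summand of $E$. Suppose that they are independent. Then $\Hom(E,\OO_X)=0$, and $E$ is torsion-free by $(*)$. A destabilizing torsion-free quotient $Q$ of rank $q<r$ has slope at most $0$. Some $q$ of the summands of $\OO_X^{\oplus r}$ give an injection $\OO_X^{\oplus q}\to Q$. By comparing slopes, it is an isomorphism in codimension one, and hence an isomorphism. This contradicts $\Hom(E,\OO_X)=0$.

The subsheaf in \eqref{eq:ext} is generated by $H^0(E)$. So $E$ determines $S$ and the span of the $r$ classes. Let $\mathcal S\subset|H|\times X$ be the universal hyperplane section. The direct image $\mathcal V$ of $\OO_{\mathcal S}(\mathcal S+kH)$ on $|H|$ is a vector bundle of rank $p$. Let $\mathbb G$ be its Grassmann bundle of $r$-dimensional subspaces, with universal subbundle $\mathcal U$. On $\mathbb G\times X$, omitting pullbacks, we have
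\[
\Ext^1(\OO_{\mathcal S}(-k),\mathcal U^\vee)=\Hom(\mathcal U,\mathcal V).
\]
The inclusion $\mathcal U\subset\mathcal V$ therefore defines a flat family of extensions \eqref{eq:ext}, and with it a bijective morphism $\mathbb G\to M$. So $M$ is irreducible of dimension $r(p-r)+4$.

Write $T=\OO_S(-k)$. We have $\Hom(T,E)=0$ and $\ext^1(T,T)=4$. Applying $\Hom(T,-)$ to \eqref{eq:ext} gives $\ext^1(T,E)\le rp+3$. We also have $h^0(E)=r$ and $h^1(E)=0$. Applying $\Hom(-,E)$ gives
\[
\ext^1(E,E)=\ext^1(T,E)-r^2+1\le r(p-r)+4.
\]
Hence $M$ is smooth, and $\mathbb G\to M$ is an isomorphism by Zariski's main theorem.
\end{proof}

\begin{thebibliography}{LLPZ26}

\bibitem[BMS16]{BMS16} A.~Bayer, E.~Macr\`i, P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. 206 (2016).

\bibitem[BMT14]{BMT14} A.~Bayer, E.~Macr\`i, Y.~Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. 23 (2014).

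\bibitem[DRS26]{DRS26} V.~Di Gennaro, A.~Rapagnetta, P.~Sabatino, \emph{On the genus of a curve in a projective $3$-fold}, arXiv:2601.17852.

\bibitem[DLP85]{DLP85} J.-M.~Dr\'ezet, J.~Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem[EHV82]{EHV82} L.~Ein, R.~Hartshorne, H.~Vogelaar, \emph{Restriction theorems for stable rank $3$ vector bundles on $\PP^n$}, Math. Ann. 259 (1982).

\bibitem[GK19]{GK19} A.~Gholampour, M.~Kool, \emph{Higher rank sheaves on threefolds and functional equations}, \'Epijournal G\'eom. Alg\'ebrique 3 (2019).

\bibitem[GP78]{GP78} L.~Gruson, C.~Peskine, \emph{Genre des courbes de l'espace projectif}, Lecture Notes in Math. 687, Springer, 1978.

\bibitem[Har80]{Har80} R.~Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. 254 (1980).

\bibitem[HL10]{HL10} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

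\bibitem[Kat86]{Kat86} S.~Katz, \emph{On the finiteness of rational curves on quintic threefolds}, Compositio Math. 60 (1986).

\bibitem[LLPZ26]{LLPZ26} C.~Li, Z.~Liu, A.~Perry, X.~Zhao, \emph{Generalized Bogomolov--Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem[Liu24]{Liu24} Z.~Liu, \emph{Castelnuovo bound for curves in projective $3$-folds}, arXiv:2407.20161.

\bibitem[LR22]{LR22} Z.~Liu, Y.~Ruan, \emph{Castelnuovo bound and higher genus Gromov--Witten invariants of quintic $3$-folds}, arXiv:2210.13411.

\bibitem[MS20]{MS20} E.~Macr\`i, B.~Schmidt, \emph{Derived categories and the genus of space curves}, Algebr. Geom. 7 (2020).

\bibitem[Mar78]{Mar78} M.~Maruyama, \emph{Moduli of stable sheaves II}, J. Math. Kyoto Univ. 18 (1978).

\bibitem[Mar81]{Mar81} M.~Maruyama, \emph{On boundedness of families of torsion free sheaves}, J. Math. Kyoto Univ. 21 (1981).

\bibitem[OS85]{OS85} C.~Okonek, H.~Spindler, \emph{Das Spektrum torsionsfreier Garben II}, Lecture Notes in Math. 1165, Springer, 1985.

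\bibitem[Sch20]{Sch20} B.~Schmidt, \emph{Rank two sheaves with maximal third Chern character in three-dimensional projective space}, Mat. Contemp. 47 (2020).

\bibitem[Sch23]{Sch23} B.~Schmidt, \emph{Sheaves of low rank on three-dimensional projective space}, Eur. J. Math. 9 (2023).

\bibitem[Sim92]{Sim92} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. Inst. Hautes \'Etudes Sci. 75 (1992).

\bibitem[Sun19]{Sun19} H.~Sun, \emph{Tilt-stability, vanishing theorems and Bogomolov--Gieseker type inequalities}, Adv. Math. 347 (2019).

\bibitem[UY86]{UY86} K.~Uhlenbeck, S.-T.~Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986).

\bibitem[VT24]{VT24} D.~Vassiliev, A.~Tikhomirov, \emph{Moduli of rank two semistable sheaves on rational Fano threefolds of the main series}, Sb. Math. 215 (2024).

\bibitem[Ver05]{Ver05} P.~Vermeire, \emph{Stable reflexive sheaves on smooth projective $3$-folds}, Pacific J. Math. 219 (2005).

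\end{thebibliography}

\end{document}
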